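# The rank one case of Dwork's conjecture via noncommuting variables

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This article gives a short proof of Wan's theorem [11] on the $p$-adic meromorphic continuation of rank one unit root zeta functions. We keep the full generality of [11]. The ambient module may have infinite rank and need only be $c$ log-convergent, the rank one piece may have any slope, and the conclusion is uniform in the power $k$.

The guiding example is the family of Kloosterman sums attached to $x_1+\cdots+x_N+\bar y/(x_1\cdots x_N)$, where $\bar y$ is a closed point of $\mathbf G_m/\mathbf F_p$. Its $L$-functions come from an ordinary overconvergent F-crystal of rank $N+1$. At each $\bar y$, exactly one Frobenius eigenvalue $\alpha_0(\bar y)$ is a $p$-adic unit; see [9] and [11, §1]. These units belong to a rank one subcrystal $U$, and for $k\in\mathbf Z$ one puts

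$$L(U^{\otimes k},T)=\prod_{\bar y}\frac1{1-\alpha_0(\bar y)^kT^{\deg\bar y}}.$$

The first of the next two statements is a case of Dwork's conjecture [2]. Both follow from the general Theorem 3.3.

THEOREM 1.1 (Wan). *Each $L(U^{\otimes k},T)$ is meromorphic on the whole $p$-adic line.*

THEOREM 1.2 (Wan). *Given $s$, there is an integer $a$ such that, in every slope at most $s$, the number of reciprocal zeros minus the number of reciprocal poles of $L(U^{\otimes k},T)$ depends only on $k$ modulo $(p-1)p^a$.*

The obstacle is that the unit root part $\phi_0$ of a module $\phi$ converges less well than $\phi$ does. After normalizing $\phi$, Wan writes

$$L(\phi_0^k,T)=\lim_{a\to\infty}\prod_{i\ge1}L(\mathrm{Sym}^{k+p^a-i}\phi\otimes\wedge^i\phi,T)^{(-1)^{i-1}i}\tag{1.1}$$

and bounds the factors uniformly in $a$. In [11, §8] and [13] he absorbs the limit into the *limiting $\sigma$-module*, which consists of power series in commuting variables. Grosse-Klönne [4], building on work of Coleman, varies this module analytically with the weight.

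The simplest earlier proof known to us is Haessig's [5], which treats slope zero. It starts from the limiting module and finds its eigenvalues by approximating it with symmetric powers. It then cancels all eigenvalues but one in a weighted infinite product over exterior powers. The normalization and the convergence of the Fredholm determinants are quoted from [10] and [11].

To see why exterior powers appear, let a fibre $A$ of $\phi$ have unit eigenvalue $\alpha$ and further eigenvalues $\lambda_i$. The trace on the limiting module is $\alpha^k/\prod(1-\lambda_i/\alpha)$, and the exterior powers serve to clear this denominator. Our observation is that *the variables should not commute*. Wan's formula then defines an operator $S_k$ on words, and its trace is a geometric series:

$$\operatorname{Tr}S_k=\frac{\alpha^k}{1-\sum\lambda_i/\alpha}=\frac{\alpha^{k+1}}{2\alpha-\operatorname{Tr}A}.$$

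This denominator is linear in $\alpha$ and $\operatorname{Tr}A$. Hence $\alpha^k=2\operatorname{Tr}S_k-\operatorname{Tr}A\cdot\operatorname{Tr}S_{k-1}$, and (1.1) is replaced by

$$L(\phi_0^k,T)=\frac{L(S_k,T)^2}{L(\phi\otimes S_{k-1},T)}.\tag{1.2}$$

There are two factors, whatever the rank of $\phi$. The proof needs no symmetric powers, no approximation of $k$, no decomposition formula and no infinite product of $L$-functions. Exterior powers occur only in the passage to higher slopes. A second, smaller device is a submultiplicative norm that measures log-convergence. It turns the uniform estimates of [11, Lemmas 5.10–5.13] into one norm inequality.

The other ingredients are known. Computing the trace of a weighted composition operator at its fixed point is standard for transfer operators; see Ruelle [7], and Pollicott [6] for projective actions. Section 5 uses Dwork's trace formula [1] and a determinant estimate in the manner of [3] and [10]. The monomial twist in Section 6 and the reduction in Section 7 are ideas from [11]. We prove what we use of these, and the proof of Theorem 3.3 quotes only Serre's basic facts on Fredholm determinants. We do not treat the higher rank case [12], or the general Frobenius liftings and Newton polygon bounds of [13].

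Sections 2 and 3 give the definitions and state the theorem. Section 4 proves (1.2), and Section 5 proves the analytic estimate. Sections 6 and 7 deduce the theorem in slope zero and in higher slope.

## 2. Nuclear $\sigma$-modules and $L$-functions

Let $K$ be a finite extension of $\mathbf Q_p$, with ring of integers $R$, uniformizer $\pi$ and residue field $\mathbf F_q$. Put $|\pi|=1/p$. Let $\Lambda_0$ be the ring of series $\sum_{u\in\mathbf Z^n}f_uX^u$ with $f_u\in R$ and $f_u\to0$. It carries the Gauss norm and the $R$-linear endomorphism $\sigma:X^u\mapsto X^{qu}$. We write $|u|=\sum|u_i|$. The letter $\mathcal O$ denotes the ring of integers of a finite extension of $K$.

A *normed ring* will mean a commutative $R$-algebra, complete for a submultiplicative ultrametric norm that extends the absolute value of $R$. Matrices over such a ring have countable index sets and bounded entries, and they carry the supremum norm. A matrix is *nuclear* if the norms of its columns tend to zero. It *has null rows* if each of its rows tends to zero. Matrices with null rows multiply associatively. If $P$ has null rows and $Z$ is nuclear, then $PZ$ and $ZP$ are nuclear, and

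$$\operatorname{Tr}(PZ)=\operatorname{Tr}(ZP)\tag{2.1}$$

because the terms $P_{ij}Z_{ji}$ tend to zero.

A square nuclear matrix $A$ over $\mathcal O$ is the transpose of the matrix of a completely continuous operator. By Serre [8], the series

$$\det(1-TA)=\sum_{m\ge0}(-T)^m\operatorname{Tr}\wedge^mA=\exp\Big(-\sum_{m\ge1}\operatorname{Tr}(A^m)\frac{T^m}m\Big)$$

is entire. Its reciprocal zeros are called the *eigenvalues* of $A$.

*Definition* 2.1. A *nuclear $\sigma$-module* is given by a square nuclear matrix $B=\sum B_uX^u$ over $\Lambda_0$, up to changes of basis $B\mapsto V^{-1}BV^\sigma$, where $V$ and $V^{-1}$ have null rows. Fix $0<c\le\infty$. We call the nuclear matrix $B$ *admissible* if

$$\liminf_{|u|\to\infty}\frac{\operatorname{ord}_\pi B_u}{\log_q|u|}\ge c.\tag{2.2}$$

A module is *$c$ log-convergent* if one of its matrices is admissible. Overconvergent modules have this property with $c=\infty$.

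Let $\Gamma_d$ be the set of $n$-tuples of $(q^d-1)$-th roots of unity in $\bar K$. These are the Teichmüller liftings of the points of $\mathbf G_m^n(\mathbf F_{q^d})$. The *fibres* of $B$ are the matrices

$$B^{(d)}(x)=B(x)B(x^q)\cdots B(x^{q^{d-1}}),\qquad d\ge1,\ x\in\Gamma_d.$$

A change of basis conjugates them. In exponential form, the usual Euler product over closed points is

$$L(B,T)=\exp\sum_{d\ge1}\frac{T^d}d\sum_{x\in\Gamma_d}\operatorname{Tr}B^{(d)}(x).$$

Call $\beta>0$ *allowed* if $q^\beta<p^c$. For $0<\delta\le1$ put

$$w(u)=(1+\delta|u|)^\beta,\qquad\|f\|_{\beta,\delta}=\sup_u|f_u|\,w(u).$$

Since $w(u+v)\le w(u)w(v)$, the series of finite norm form a normed ring $\Lambda_\beta\subset\Lambda_0$. It is stable under $\sigma$, and different values of $\delta$ give equivalent norms on it.

LEMMA 2.2. *A matrix $B$ is admissible if and only if it is nuclear over $\Lambda_\beta$ for every allowed $\beta$. In that case $\|B\|_{\beta,\delta}$ tends to the Gauss norm of $B$ as $\delta\to0$.*

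*Proof.* Condition (2.2) says that $\|B_u\|(1+|u|)^\beta$ is bounded for every allowed $\beta$. This gives the "if" part. Conversely, since the allowed $\beta$ form an open interval, (2.2) forces $\|B_u\|(1+|u|)^\beta\to0$. An admissible $B$ is therefore approximated by finite sums $\sum B_uX^u$ in the norms $\|\cdot\|_{\beta,\delta}$, uniformly in $\delta$. For such finite sums both assertions are clear. □

In particular, admissibility is preserved by tensor products, by exterior powers, and by division by $\pi$ when that is possible.

## 3. Ordinary modules and Dwork's conjecture

*Definition* 3.1. A nuclear $\sigma$-module $\phi$ is *ordinary up to slope $j$*, with ranks $h_0,\dots,h_j$, if the following two conditions hold.

- It has a matrix $(C_0,\pi C_1,\dots,\pi^{j+1}C_{j+1})$, where the blocks $C_i$ have entries in $\Lambda_0$ and $C_i$ has $h_i$ columns for $i\le j$.
- In every fibre $B^{(d)}(x)$, the eigenvalues with $\operatorname{ord}_\pi\le jd$ consist of exactly $h_i$ eigenvalues of order $id$ for each $0\le i\le j$.

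Dwork's Hodge–Newton decomposition attaches to such a $\phi$ a unit root module $\phi_j$ of rank $h_j$. Suppose that $h_j=1$, and write the eigenvalue of order $jd$ as $\pi^{jd}\alpha_j(x,d)$. If $\chi$ is a second nuclear $\sigma$-module, with matrix $W$, then

$$L(\phi_j^k\otimes\chi,T)=\exp\sum_{d\ge1}\frac{T^d}d\sum_{x\in\Gamma_d}\alpha_j(x,d)^k\operatorname{Tr}W^{(d)}(x).\tag{3.1}$$

The reader may take (3.1) as the definition, since the decomposition itself is never used.

*Definition* 3.2. An *analytic family* is a family of series $D(k,T)=\sum D_m(k)T^m\in1+TR[[T]]$, for $k\in\mathbf Z_p$, such that each $D_m$ is continuous and

$$\sup_{k,m}|D_m(k)|\rho^m<\infty\qquad\text{for every }0<\rho<p^c.$$

A *strong family* is a quotient of two analytic families.

Products and quotients of strong families are strong. Since $\mathbf Z_p$ is compact, the $D_m$ are uniformly continuous. Thus a strong family, restricted to any set of integers, is a strong family in $|T|<p^c$ in the sense of [11, Definition 5.3].

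THEOREM 3.3. *Let $\phi$ and $\chi$ be $c$ log-convergent nuclear $\sigma$-modules, where $0<c\le\infty$. Suppose that $\phi$ is ordinary up to slope $j$ and that $h_j=1$. For each integer $r$, there is a strong family that equals $L(\phi_j^k\otimes\chi,T)$ at every integer $k\equiv r\pmod{q-1}$. In particular, these functions are meromorphic in $|T|<p^c$.*

This contains Wan's unit root theorem and higher slope theorem in their family forms [11, Theorems 6.1 and 7.1]. It also contains the twisted family statement of [11, Theorem 8.6].

For the Kloosterman crystal, take $q=p$, $n=1$, $c=\infty$, $j=0$ and $\chi$ trivial. Theorem 1.1 is then immediate. For Theorem 1.2, let $D$ be an analytic family and put $\rho=|p|^{-s}$. If $k$ and $k'$ are close enough in $\mathbf Z_p$, then $|D_m(k)-D_m(k')|\rho^m<1$ for all $m$. Indeed, the bound at a larger radius handles large $m$, and uniform continuity handles the rest. Both series have constant term $1$, so their Newton polygons agree in slopes at most $s$, measured by $\operatorname{ord}_p$. Apply this to the numerator and the denominator for each of the $p-1$ residue classes.

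## 4. The module of words

Let $A=(a_{ij})$ be a square nuclear matrix over a normed ring $\Lambda$, with a distinguished index $0$. Let $E$ be the matrix whose only nonzero entry is a $1$ in position $(0,0)$. We call $A$ *normalized* if $\|A-E\|<1$, and we assume this from now on.

Take noncommuting letters $z_i$, one for each index $i\ne0$. Let $\Lambda\langle\langle z\rangle\rangle$ be the ring of formal sums of words, including the empty word, with bounded coefficients in $\Lambda$. It is complete for the supremum norm, which is submultiplicative. Put

$$b_j=a_{0j}+\sum_{i\ne0}a_{ij}z_i.$$

Since $\|b_0-1\|<1$, the binomial series defines $b_0^k$ for every $k\in\mathbf Z_p$, and $\|b_0^k\|\le1$. For $j\ne0$ put $g_j=b_0^{-1}b_j$. In terms of row vectors,

$$(1,z)A=b_0\cdot(1,g).\tag{4.1}$$

*Definition* 4.1. Let $S_k(A)$ be the matrix of the operator $f(z)\mapsto b_0^kf(g)$ in the basis of words. Its column indexed by $z_{j_1}\cdots z_{j_\ell}$ lists the coefficients of $b_0^kg_{j_1}\cdots g_{j_\ell}$.

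This construction commutes with norm-decreasing homomorphisms of normed rings, such as $\Lambda_\beta\subset\Lambda_0$ and evaluation at $x\in\Gamma_d$.

LEMMA 4.2. *The norms of the columns of $S_k(A)$ are bounded by numbers that are at most $1$, tend to zero, and do not depend on $k$.*

*Proof.* We have

$$\|b_0^kg_{j_1}\cdots g_{j_\ell}\|\le\|b_{j_1}\|\cdots\|b_{j_\ell}\|.$$

For $j\ne0$, the numbers $\|b_j\|$ are at most $\|A-E\|<1$ and tend to zero. So the words for which the product exceeds a given $\varepsilon>0$ have bounded length and use a fixed finite set of letters. □

LEMMA 4.3. *Let $A_1,\dots,A_d$ be normalized matrices over $\mathcal O$, and let $A=A_1\cdots A_d$. Then $A$ has exactly one unit eigenvalue $\alpha$. It is a $1$-unit, and for all $k\in\mathbf Z_p$,*

$$\operatorname{Tr}\big(S_k(A_1)\cdots S_k(A_d)\big)=\frac{\alpha^{k+1}}{2\alpha-\operatorname{Tr}A}.$$

*Proof.* Suppose first that every $A_t$ is block triangular:

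$$A_t=\begin{pmatrix}\lambda_t&0\\ *&N_t\end{pmatrix}.$$

Put $\alpha=\lambda_1\cdots\lambda_d$ and $N=N_1\cdots N_d$. Then $\alpha$ is a $1$-unit and $\|N\|<1$, so $\alpha$ is the only unit eigenvalue of $A$. For the matrix $A_t$, the series $b_0^k$ has constant term $\lambda_t^k$, and $g$ equals $\lambda_t^{-1}zN_t$ plus longer words. Thus $S_k(A_t)$ is block triangular with respect to the length of words, and its diagonal block in length $\ell$ is $\lambda_t^k(N_t/\lambda_t)^{\otimes\ell}$. The trace of the product is therefore

$$\sum_{\ell\ge0}\alpha^k\Big(\frac{\operatorname{Tr}N}\alpha\Big)^\ell=\frac{\alpha^{k+1}}{\alpha-\operatorname{Tr}N}.$$

This is the stated formula, because $\operatorname{Tr}N=\operatorname{Tr}A-\alpha$.

We reduce the general case to this one by translating the letters. Consider the complete metric space of vectors $\zeta=(\zeta_i)_{i\ne0}$ whose entries lie in the maximal ideal of $\mathcal O$ and tend to zero. The equation $(1,\zeta)A_t=\lambda\cdot(1,\zeta')$ defines a map $\zeta\mapsto\zeta'$ of this space to itself, with Lipschitz constant at most $\|A_t-E\|<1$. The composite of these $d$ contractions has a fixed point. Hence there are vectors $\zeta^{(t)}$, indexed by $t$ modulo $d$, with

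$$(1,\zeta^{(t)})A_t=\lambda_t\cdot(1,\zeta^{(t+1)}).$$

Let $P_t$ be the identity matrix with its top row replaced by $(1,\zeta^{(t)})$. The matrices $A_t'=P_tA_tP_{t+1}^{-1}$ are normalized and have top row $(\lambda_t,0)$. Their product is $P_1AP_1^{-1}$.

Let $\tau_t$ be the substitution $f(z)\mapsto f(z+\zeta^{(t)})$. Its matrix has null rows, because each letter $z_i$ deleted from a word contributes a factor $\zeta_i^{(t)}$. So $\tau_t$ is a well-defined ring automorphism of $\mathcal O\langle\langle z\rangle\rangle$, and its inverse is the opposite translation. Since $(1,z)P_t=(1,z+\zeta^{(t)})$, equation (4.1) for $A_t$ gives

$$(1,z)A_t'=\tau_t(b_0)\cdot\big(1,\ \tau_t(g)-\zeta^{(t+1)}\big).$$

Evaluating on each word, we find $S_k(A_t')=\tau_tS_k(A_t)\tau_{t+1}^{-1}$. By (2.1), neither side of the formula changes when the $A_t$ are replaced by the $A_t'$. □

Clearing the denominator gives the following identity, which is (1.2) fibre by fibre.

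COROLLARY 4.4. *Let $B$ be normalized over $\Lambda_0$, and let $\alpha$ be the unit eigenvalue of $B^{(d)}(x)$. For all $k\in\mathbf Z_p$,*

$$\alpha^k=2\operatorname{Tr}S_k(B)^{(d)}(x)-\operatorname{Tr}\big(B\otimes S_{k-1}(B)\big)^{(d)}(x).$$

## 5. Uniform families

*Definition* 5.1. A family $H(k)$, $k\in\mathbf Z_p$, of square matrices over $\Lambda_0$ with a common index set is *uniform* if it satisfies the following two conditions.

(a) For every allowed $\beta$ and every $\varepsilon>0$, there are $\delta$ and numbers $\mu_j\le1+\varepsilon$, tending to zero, such that $\|H(k)_{ij}\|_{\beta,\delta}\le\mu_j$ for all $i,j,k$.

(b) The trace of each fibre of $H(k)$ is continuous in $k$.

LEMMA 5.2. *A constant admissible family is uniform. If $B$ is admissible and normalized over $\Lambda_0$, then $S_k(B)$ is uniform. Tensor products of uniform families are uniform.*

*Proof.* The first assertion is Lemma 2.2. The same lemma gives $\|B-E\|_{\beta,\delta}<1$ for small $\delta$. Thus (a) for $S_k(B)$ is Lemma 4.2 over the ring $\Lambda_\beta$, and (b) follows from Lemma 4.3. In a tensor product, take the smaller of the two values of $\delta$; then the bounds multiply, and so do the traces. □

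THEOREM 5.3. *If $H(k)$ is uniform, then $L(H(k),T)$ is a strong family.*

*Proof.* Write $H(k)=\sum H_uX^u$. Let $F$ be the block matrix over $R$ whose block in position $(v,v')\in\mathbf Z^n\times\mathbf Z^n$ is $H_{qv'-v}$. Orthogonality of characters gives

$$\sum_{x\in\Gamma_d}\operatorname{Tr}H(k)^{(d)}(x)=(q^d-1)^n\kappa_d,\qquad\kappa_d=\sum\operatorname{Tr}(H_{u_0}\cdots H_{u_{d-1}}),\tag{5.1}$$

where the last sum runs over the tuples with $\sum q^tu_t\equiv0\pmod{q^d-1}$. Read the indices $t$ modulo $d$. These tuples correspond bijectively to arbitrary tuples $(v_t)$ in $\mathbf Z^n$, by

$$u_t=qv_{t+1}-v_t,\qquad v_t=\frac{u_t+qu_{t+1}+\cdots+q^{d-1}u_{t+d-1}}{q^d-1}.$$

So $\kappa_d$ is the sum of all cyclic products of $d$ entries of $F$. By (a), these products tend to zero. Hence $\kappa_d=\lim\operatorname{Tr}(F_\Sigma^d)$, where $F_\Sigma$ runs through the finite principal submatrices of $F$. It follows that, coefficient by coefficient,

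$$D(k,T):=\exp\Big(-\sum_{d\ge1}\kappa_d\frac{T^d}d\Big)=\lim_\Sigma\det(1-TF_\Sigma)\in1+TR[[T]].$$

The coefficients of $D$ are continuous in $k$ by (b) and (5.1). Expanding $(q^d-1)^n$ in (5.1) gives

$$L(H(k),T)=\prod_{i=0}^nD(k,q^iT)^{(-1)^{n-i+1}\binom ni}.$$

It remains to bound the principal minors of $F$. Given $0<\rho<p^c$, choose an allowed $\beta$ and an $\varepsilon>0$ with $(1+\varepsilon)\rho<q^\beta$. Take $\delta$ and $\mu_j$ as in (a). Then

$$|F_{(v,i),(v',j)}|\le\frac{\mu_j}{w(qv'-v)}\le\mu_j\frac{w(v)}{w(qv')}.$$

A principal minor is therefore bounded by the product of the numbers $\mu_jw(v)/w(qv)$ over its indices $(v,j)$. The ratio $w(v)/w(qv)$ is at most $1$ and tends to $q^{-\beta}$, while $\mu_j$ is at most $1+\varepsilon$ and tends to $0$. So all but finitely many of these numbers are at most $1/\rho$. The principal minors of size $m$ are thus $O(\rho^{-m})$, with a constant independent of $k$. Hence $D$ is an analytic family, and so is each $D(k,q^iT)$. □

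## 6. The unit root theorem

Consider the following condition on a nuclear matrix $B$ over $\Lambda_0$.

$(*)$ *We have $B\equiv\xi\theta\pmod\pi$ for some column $\xi$ and some row $\theta$, and every fibre of $B$ has a unit eigenvalue.*

A change of basis preserves $(*)$, since it replaces $\xi$ and $\theta$ by $V^{-1}\xi$ and $\theta V^\sigma$. If $\phi$ is ordinary at slope zero with $h_0=1$, then the matrix in Definition 3.1 satisfies $(*)$ with $\theta=(1,0,0,\dots)$. Hence every matrix of $\phi$ satisfies $(*)$.

LEMMA 6.1. *Let $B$ be admissible and satisfy $(*)$. There are a monomial $\nu=\gamma X^e$ with $\gamma^{q-1}=1$ and a normalized admissible matrix $B'$ such that corresponding fibres of $B$ and $\nu B'$ have the same eigenvalues.*

*Proof.* Modulo $\pi$, the matrix $B$ is nonzero, has finitely many nonzero columns, and involves finitely many monomials. Highest and lowest degrees in each variable add under multiplication in $\mathbf F_q[X^{\pm1}]$. So we may choose $\theta$ with finitely many nonzero entries, and $\xi,\theta$ involving finitely many monomials altogether.

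Modulo $\pi$, the fibre $B^{(d)}(x)$ has rank at most one and trace $\prod_{t=0}^{d-1}(\theta\xi^\sigma)(x^{q^t})$. This trace is nonzero because the fibre has a unit eigenvalue. Thus the reduction of $\theta\xi^\sigma$ has no zero on the torus, and so $\theta\xi^\sigma$ is congruent to a monomial $\nu$ of the stated form. Dividing $B$ and $\theta$ by $\nu$, we may assume that $\theta\xi^\sigma\equiv1$.

Write $B=\xi\theta+\pi C$, and define block matrices

$$P=\begin{pmatrix}\xi+\pi C\xi^\sigma&\ \pi\cdot1\end{pmatrix},\qquad Q=\begin{pmatrix}\theta\\ C(1-\xi^\sigma\theta)\end{pmatrix},\qquad B'=QP^\sigma.$$

Then $PQ=B$. Since $P^\sigma\equiv(\xi^\sigma\ \ 0)$, we have $B'\equiv E\pmod\pi$. Over each $\Lambda_\beta$, the matrix $Q$ is nuclear and $P^\sigma$ has null rows, so $B'$ is admissible. The fibres of $B$ and $B'$ are $P(x)Z$ and $ZP(x)$, where $Z=Q(x)B(x^q)\cdots B(x^{q^{d-1}})$. By (2.1), their powers have equal traces, so they have the same eigenvalues. □

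THEOREM 6.2. *Let $B$ be admissible and satisfy $(*)$, and let $r\in\mathbf Z$. Each fibre $B^{(d)}(x)$ has a unique unit eigenvalue $\alpha(x,d)$. There are uniform families $G(k)$ and $H(k)$ such that*

$$\alpha(x,d)^k=2\operatorname{Tr}G(k)^{(d)}(x)-\operatorname{Tr}H(k)^{(d)}(x)\tag{6.1}$$

*for every fibre and every integer $k\equiv r\pmod{q-1}$.*

*Proof.* Take $\nu$ and $B'$ from Lemma 6.1. Then $\alpha(x,d)$ is $\nu^{(d)}(x)$ times the unique unit eigenvalue of $B'^{(d)}(x)$. Since

$$\nu^{(d)}(x)^{q-1}=\gamma^{d(q-1)}x^{(q^d-1)e}=1,$$

we have $\nu^{(d)}(x)^k=\nu^{(d)}(x)^r$. Corollary 4.4 now gives (6.1) with

$$G(k)=\nu^r\otimes S_k(B'),\qquad H(k)=\nu^r\otimes B'\otimes S_{k-1}(B').$$

These families are uniform by Lemma 5.2. □

*Proof of Theorem 3.3 for $j=0$.* Let $B$ and $W$ be admissible matrices of $\phi$ and $\chi$. By (3.1) and (6.1),

$$L(\phi_0^k\otimes\chi,T)=\frac{L(G(k)\otimes W,T)^2}{L(H(k)\otimes W,T)}.$$

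The right side is a strong family by Lemma 5.2 and Theorem 5.3. □

## 7. The higher slope theorem

*Proof of Theorem 3.3 for $j\ge1$.* Again let $B$ and $W$ be admissible matrices of $\phi$ and $\chi$. For $i=j-1$ and $i=j$, put

$$m_i=h_0+\cdots+h_i,\qquad s_i=h_1+2h_2+\cdots+ih_i,\qquad\Psi_i=\pi^{-s_i}\wedge^{m_i}B.$$

Consider the $m_i$-th exterior power of the matrix in Definition 3.1. All its columns are divisible by $\pi^{s_i}$, and all but the first are divisible by $\pi^{s_i+1}$. A change of basis by $V$ acts on this exterior power as the change of basis by $\wedge^{m_i}V$. Hence $\Psi_i$ is an admissible matrix over $\Lambda_0$, and modulo $\pi$ it is a column times a row.

For a nuclear matrix $A$ over $\mathcal O$, the eigenvalues of $\wedge^mA$ are the products of $m$ eigenvalues of $A$ with distinct indices. This follows from $\operatorname{Tr}((\wedge^mA)^t)=\operatorname{Tr}\wedge^m(A^t)$ for $t\ge1$. So the fibre $\Psi_i^{(d)}(x)$ has the unit eigenvalue

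$$\eta_i=\pi^{-s_id}\prod_{\operatorname{ord}_\pi\lambda\le id}\lambda,$$

where $\lambda$ runs over the eigenvalues of $B^{(d)}(x)$. Thus $\Psi_i$ satisfies $(*)$. Since $h_j=1$, we have $\alpha_j(x,d)^k=\eta_j^k\,\eta_{j-1}^{-k}$.

Apply Theorem 6.2 to $\Psi_j$ with the residue class $r$, and to $\Psi_{j-1}$ with the residue class $-r$. Write $G,H$ for the first pair of families, evaluated at $k$, and $G',H'$ for the second pair, evaluated at $-k$. All four are uniform in $k$. Multiplying the two identities (6.1), we obtain

$$L(\phi_j^k\otimes\chi,T)=\frac{L(G\otimes G'\otimes W,T)^4\,L(H\otimes H'\otimes W,T)}{L(G\otimes H'\otimes W,T)^2\,L(H\otimes G'\otimes W,T)^2}.$$

The right side is a strong family by Lemma 5.2 and Theorem 5.3. □
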